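\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pl}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Lagrangian flows and tensor invariants\\ of simply-laced groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We modify the trivial $G$-bundle on $\Pl$ along constant flags in general
position. We show that every holomorphic Higgs field on the resulting bundle has
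rational iterated integrals, only finitely many of which are nonzero. We use this
to construct tensor invariants for $E_6$, $E_7$ and $E_8$ from solutions of Horn's
problem in subgroups of type $A$, in congruence classes where these subgroups have
no corresponding invariant. This proves the simply-laced saturation conjecture on
explicit cones of full dimension, for any number of factors.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a simply connected simple complex group of type $A$, $D$ or $E$, with
Lie algebra $\g$, weight lattice $P$ and root lattice $Q$. Roots have square
length $2$, and weights are identified with coweights. For $x\in P$ let $V(x)$ be
the irreducible module with extremal weight $x$. We ask when
\begin{equation}\label{eq_inv}
 \bigl(V(x_1)\otimes\cdots\otimes V(x_k)\bigr)^G\neq0 .
\end{equation}
Two conditions are necessary. The sum $\sum x_i$ must lie in $Q$, and conjugates
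of $x_1,\dots,x_k$ under a maximal compact subgroup must add up to zero. The
saturation conjecture of Kapovich and Millson \cite{KM} says, for $k=3$, that they
are sufficient. Knutson and Tao \cite{KT} proved it in type $A$. Type $D$ was
settled recently in \cite{O}, after the low rank cases in \cite{KKM,Ki}. For all
types it is known up to a dilation factor \cite{KM2}.

In type $A$ the spaces (\ref{eq_inv}) are multiplicity spaces for Howe duality.
Wang \cite{W} realized that duality by lagrangian cycles and asked for such
constructions beyond type $A$. Lagrangian cycles in quiver varieties count tensor
multiplicities in all simply-laced types \cite{N}, but the count does not tell us
when it is nonzero. We approach this question through another lagrangian variety,
formed by the logarithmic connections on $\Pl$ with trivial monodromy.

Fix distinct points $z_1,\dots,z_k\in\C$. A tuple $\xi$ of $k$ flags determines a
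modification $E(\xi)$ of the trivial bundle, of type $x_i$ at $z_i$. If some
$E(\xi)$ is trivial, the theta divisor provides an invariant. Our first main result
(Theorem~\ref{th_flow}) describes what happens otherwise. \emph{For $E(\xi)$ of the
generic splitting type and any $\varphi\in H^0(\ad E(\xi)\otimes K)$, the equation
$dg=t\varphi g$ has a fundamental solution which is rational in $z$ and polynomial
in $t$.} The idea is that a lagrangian subvariety of a coisotropic variety is
preserved by the characteristic flows. The proof is a direct computation.

To state our second main result, let $\h=\bigoplus_a sl_{n_a}$ be a subalgebra of
$\g$ containing the Cartan subalgebra, with root lattice $Q_\h\subset Q$. Write
$x^a$ for the projection of $x\in P$ to the $a$-th factor, viewed as a traceless
diagonal matrix. We call $(x_1,\dots,x_k)$ \emph{admissible} if $\sum x_i\in Q$
and, for each $a$,
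\begin{itemize}
\item[(H)] there are Hermitian matrices with spectra $x_1^a,\dots,x_k^a$ and sum
 zero;
\item[(R)] some $x_i^a$ has distinct eigenvalues, or all the $x_i^a$ vanish.
\end{itemize}
Condition (H) amounts to Horn's inequalities in type $A$. In (R) the index $i$ may
depend on $a$, and no $x_i$ has to be regular for $G$.

The coset $\sum x_i+Q_\h$ contains a unique $\delta$ such that each $\delta^a$ is
zero or an antidominant minuscule weight. We call $\delta$ \emph{elementary} if
$\delta=0$, or if $\delta$ is a root and each nonzero $\delta^a$ is a weight of
$\C^{n_a}$, of its dual, or of $\Lambda^2\C^4$.

\begin{theorem}\label{th_main}
If $(x_1,\dots,x_k)$ is admissible and $\delta$ is elementary, then $E(\xi)$ is
trivial for general $\xi$, and (\ref{eq_inv}) holds.
\end{theorem}

\begin{corollary}\label{cor_E}
Every admissible tuple satisfies (\ref{eq_inv}) when $\h$ has type
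\[
 3A_2\subset E_6;\qquad 7A_1,\ 2A_3+A_1\subset E_7;\qquad
 8A_1,\ 4A_2,\ 2A_3+2A_1\subset E_8 .
\]
The same is true for $A_5+A_2+A_1\subset E_8$ if the class of $\sum x_i$ in
$Q/Q_\h=\Z/6$ is $0$ or $\pm1$.
\end{corollary}

For instance, let $\beta_1,\dots,\beta_8$ be mutually orthogonal roots of $E_8$.
Suppose that, for each $a$, none of the numbers
$|(x_1,\beta_a)|,\dots,|(x_k,\beta_a)|$ exceeds the sum of the others. Then
(\ref{eq_inv}) holds.

The closest earlier results are the PRV theorem of Kumar and Mathieu \cite{Ku,M},
which is the case $\sum x_i=0$, and its extension by Montagard, Pasquier and
Ressayre \cite{MPR}, where one subtracts integral multiples of suitable roots. In
Theorem~\ref{th_main} the sum $\sum x_i$ may be a fractional combination of the
roots of $\h$. The tensor product of the corresponding $\h$-modules then has no
invariant at all.

We do not prove the full conjecture for $E_7$ or $E_8$. A solution of the
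eigenvalue problem in $\g$ need not lie in one of the above subalgebras, and our
argument uses such a solution.

Sect.~\ref{sec_bundle} introduces the bundles $E(\xi)$ and analyzes them in type
$A$. The flow is constructed in Sect.~\ref{sec_flow}. In Sect.~\ref{sec_inv} we
deduce Theorem~\ref{th_main} and its corollary.

\section{The bundles $E(\xi)$}\label{sec_bundle}

Let $G_{ad}$ be the adjoint group, so that each $x\in P$ is a cocharacter of
$G_{ad}$. For $\xi=(g_1,\dots,g_k)\in G^k$, let $E(\xi)$ be the $G_{ad}$-bundle on
$\Pl$ which is trivialized away from the $z_i$ and has the frame
$g_i(z-z_i)^{-x_i}$ near $z_i$. The germs of sections of $\ad E(\xi)$ at $z_i$ form
the Lie algebra
\[
 \Lambda_i=\Ad\bigl(g_i(z-z_i)^{-x_i}\bigr)(\g\otimes\cO_{z_i}).
\]
In other words, the coefficient of $\Ad(g_i)e_\alpha$ may have a pole of order
$(\alpha,x_i)$. Through the trivialization, we view sections of
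$\ad E(\xi)\otimes K$ as $\g$-valued rational $1$-forms.

By Grothendieck's theorem, $E(\xi)$ is induced from $\cO(1)$ by a cocharacter which
is unique up to the Weyl group. We call it the \emph{type} of $E(\xi)$. It lies in
$\sum x_i+Q$, and its dominant representative is upper semicontinuous for the
dominance order.

The next proposition is a form of the standard map from level one conformal blocks
to invariants (cf.\ \cite{RSV} in type $A$).

\begin{proposition}\label{prop_theta}
If $E(\xi)$ is trivial for some $\xi$, then (\ref{eq_inv}) holds.
\end{proposition}

\begin{proof}
We recall two facts about the stack of $G$-bundles on $\Pl$ (see \cite{KNR,LS}).
The nontrivial bundles form a divisor $\Theta$ whose class generates the Picard
group $\Z$. The canonical section of $\det R\Gamma(\ad E(-1))^{-1}$ has divisor
$2h\Theta$, where $h$ is the Coxeter number. This stack is a finite gerbe over the
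neutral component of the stack of $G_{ad}$-bundles, so $\Theta$ and the equality of
divisors descend to that component.

Let $B_i$ be a Borel subgroup for which $x_i$ is dominant. The bundles $E(\xi)$ form
an equivariant family over $X=\prod G/B_i$. By hypothesis $\Theta$ pulls back to an
effective $G$-invariant divisor $D$ on $X$.

For $g_i=1$, the determinant of $\Lambda_i$ relative to $\g\otimes\cO_{z_i}$ has
weight $\sum_\alpha(\alpha,x_i)\alpha=2hx_i$. Hence $\cO(2hD)\cong L^{2h}$, where
$L$ is the Borel--Weil line bundle with $H^0(X,L)=\bigotimes V(x_i)^*$. Since
$\operatorname{Pic}X$ is torsion free, $D$ is the divisor of a section of $L$. This
section is invariant because $G$ has no nontrivial characters.
\end{proof}

The same definition applies to $GL_n$. Let $y_i=(y_{i1}\ge\dots\ge y_{in})\in\Z^n$
and let $F^i$ be complete flags in $\C^n$, for $1\le i\le k$. We obtain a vector
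bundle $E$ of degree $d=\sum y_{ij}$, whose germs of sections at $z_i$ are
$\sum_j(z-z_i)^{-y_{ij}}F^i_j\otimes\cO_{z_i}$. A section $u$ of $E(-\infty)$ is a
rational function with values in $\C^n$. Its \emph{rank} is the dimension of the
span of its values.

\begin{proposition}\label{prop_rank}
Suppose that some Hermitian matrices with spectra $y_1,\dots,y_k$ have scalar sum,
and that $y_1$ is strictly decreasing. For general flags and $r\ge1$, the sections
of $E(-\infty)$ of rank $r$ form a set of dimension at most $rd/n$.
\end{proposition}

\begin{proof}
Take $M$ large and put $\mathcal P=H^0(\cO(M\sum z_i-\infty))$, which has dimension
$kM$. A section of rank $r$ consists of an $r$-dimensional subspace
$W\subset\mathcal P$ and an injection $W^*\to\C^n$. Let $U$ be the image of this
injection, and let $p_{i1}>\dots>p_{ir}$ be the pole orders at $z_i$ of the
elements of $W$.

By Eisenbud and Harris \cite{EH}, Schubert varieties for the osculating flags of
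$\mathcal P$ at distinct points meet in the expected dimension. So the subspaces
$W$ with given pole orders form a set of dimension at most
\[
 \sum_{i,b}p_{ib}+k\binom r2-r^2 .
\]
The injection depends on $nr$ further parameters.

Next we fix $u$ and $i$, and count the possible flags $F^i$. The Laurent
coefficients of $u$ at $z_i$ of pole order at least $p_{ib}$ span a subspace $U_b$
of dimension $b$. Let $j(b)$ be the index $j$ at which $\dim(U_b\cap F^i_j)$ jumps
while $\dim(U_{b-1}\cap F^i_j)$ does not. Put
\begin{gather*}
 J_i=\{j(1),\dots,j(r)\},\qquad
 c(J_i)=\#\{j<j' \mid j\in J_i,\ j'\notin J_i\},\\
 m_b=\#\{b'<b\mid j(b')>j(b)\}.
\end{gather*}
The flags in this relative position have codimension
$c(J_i)+\binom r2-\sum_b m_b$.

Since $u$ is a section, $p_{ib}\le y_{i,j(b)}$. If $m_b>0$, the least $b'$ counted
by $m_b$ satisfies $b'\le b-m_b$, and therefore
\[
 y_{i,j(b)}\ge y_{i,j(b')}\ge p_{ib'}\ge p_{ib}+m_b .
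\]
Thus $\sum_b(p_{ib}+m_b)\le\sum_{j\in J_i}y_{ij}$. We now add up the dimensions.
For general flags, the sections with given discrete data form a set of dimension at
most
\[
 m+\sum_i\sum_{j\in J_i}y_{ij},\qquad\text{where } m=r(n-r)-\sum_ic(J_i).
\]

Suppose this set is nonempty for general flags. Then $U$ lies in the Schubert cells
indexed by $J_1,\dots,J_k$, which have codimensions $c(J_i)$. By Kleiman's theorem,
$m\ge0$ and the product of their classes is nonzero. The product stays nonzero after
multiplication by the $m$-th power of the hyperplane class. By Pieri's rule we can
therefore lower an element of $J_1$ by one, $m$ times in succession, keeping the
product nonzero. Each step increases $\sum_{j\in J_1}y_{1j}$ by at least one.

Finally, any sets $J_i'$ with nonzero product satisfy
$\sum_i\sum_{j\in J'_i}y_{ij}\le rd/n$. Indeed, the Schubert varieties for the
eigenflags of the Hermitian matrices have a common point, and one takes the traces
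of the compressions to that subspace.
\end{proof}

\begin{corollary}\label{cor_A}
Under the same hypotheses, the following hold for general flags.
\begin{enumerate}
\item[1)] If $d=0$, then $E$ is trivial.
\item[2)] If $d=1$, then $E\cong\cO(1)\oplus\cO^{n-1}$, and the values of a nonzero
 section $u$ of $E(-\infty)$ span $\C^n$.
\item[3)] If $n=4$ and $d=2$, then $E\cong\cO(1)^2\oplus\cO^2$. If
 $w(z)\in\Lambda^2\C^4$ is the exterior product of a basis of $H^0(E(-\infty))$,
 then $w(z)\wedge w(z')$ is not identically zero.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $h^0(E(-\infty))\le d=\chi(E(-\infty))$, so all summands of $E$ have
nonnegative degree. This gives 1) and the splitting in 2). A nonempty set of
sections of given rank has dimension at least one, so $r=n$ in 2).

In 3), the bundle $E^*(z_1)$ has degree $2$ and satisfies the same hypotheses. So
all summands of $E$ have degree $0$ or $1$. Suppose that any two of the planes
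$w(z)$ meet nontrivially. Then they all lie in a hyperplane, or they all contain a
line. In the first case the sections of rank at most $3$ form a set of dimension
$2>3/2$, contrary to the proposition. The second case is the first one for
$E^*(z_1)$.
\end{proof}

\section{The lagrangian flow}\label{sec_flow}

Let $X^\circ\subset G^k$ be the dense open set on which $E(\xi)$ has its generic
type. Let $Y$ be the set of pairs $(\xi,\varphi)$ with $\xi\in X^\circ$ and
$\varphi\in H^0(\ad E(\xi)\otimes K)$.

Let $\Omega$ be the space of $\g$-valued $1$-forms which are regular away from the
$z_i$ and have pole order at most $\max_\alpha(\alpha,x_i)$ at $z_i$. Then $Y$ is
cut out of $X^\circ\times\Omega$ by the conditions
\begin{equation}\label{eq_Y}
 \Ad(g_i^{-1})\varphi\in\Ad\bigl((z-z_i)^{-x_i}\bigr)(\g\otimes\cO_{z_i})\,dz .
\end{equation}
These are linear in $\varphi$ and have constant rank. Hence the scheme they define
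is a vector bundle over $X^\circ$, and in particular it is smooth.

\begin{lemma}\label{lem_exact}
If $(\xi,\varphi)\in Y$, then all residues of $\varphi$ vanish.
\end{lemma}

\begin{proof}
By continuity we may take $\xi$ general. The scheme of isomorphisms from $E(\xi)$ to
a fixed bundle of the generic type maps onto $X^\circ$. By generic smoothness, every
first order deformation of $\xi$ induces a trivial deformation of $E(\xi)$.

Apply this to the deformation $g_i\mapsto(1+\epsilon A)g_i$, with $A\in\g$. We get a
$\g$-valued rational function $B$, regular away from $z_1,\dots,z_k$, such that
$B-A\in\Lambda_i$ and $B\in\Lambda_j$ for $j\ne i$. The Killing form is regular on
each $\Lambda_j$. So the residue theorem for $(B,\varphi)$ gives
$(A,\Res_{z_i}\varphi)=0$.
\end{proof}

\begin{theorem}\label{th_flow}
Let $(\xi,\varphi)\in Y$, and let $g(z,t)$ be the $G$-valued solution of
\[
 dg=t\varphi g,\qquad g(\infty,t)=1,
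\]
where $d$ is the differential in $z$. In every finite-dimensional representation of
$G$, the function $g$ is a polynomial in $t$ whose coefficients are rational in $z$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_exact}, $\varphi=d\psi$ for a unique rational function $\psi$ with
$\psi(\infty)=0$. Let $c_i\in\g$ be the constant term of the Laurent series of $\psi$
at $z_i$. Integrating term by term, we find
\begin{equation}\label{eq_psi}
 \psi-c_i\in\Lambda_i .
\end{equation}
We claim that the formulas
\[
 \dot g_i=-c_ig_i,\qquad \dot\varphi=-[\psi,\varphi]
\]
define a vector field on $Y$. The form $\dot\varphi$ lies in $\Omega$, because
$[\psi,\varphi]=[c_i,\varphi]+[\psi-c_i,\varphi]$. The derivative of
$\Ad(g_i^{-1})\varphi$ is $-\Ad(g_i^{-1})[\psi-c_i,\varphi]$, which satisfies
(\ref{eq_Y}) because $\Lambda_i$ is a Lie algebra. This proves the claim.

Let $(g_i(t),\varphi_t)$ be the holomorphic integral curve through $(\xi,\varphi)$,
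for small $t$, and let $\psi_t$ be the primitive of $\varphi_t$. For $z$ distinct
from the $z_i$, define $f(z,t)\in G$ by
\[
 \partial_tf=-\psi_tf,\qquad f(z,0)=1 .
\]
Then $f$ is single-valued in $z$, $f(\infty,t)=1$, and $\varphi_t=\Ad(f)\varphi$. It
follows that
\[
 \partial_t(f^{-1}df)=-\Ad(f^{-1})\,d\psi_t=-\varphi .
\]
Hence $f^{-1}df=-t\varphi$, which means that $g=f^{-1}$.

Near $z_i$ consider $v=\Ad((z-z_i)^{x_i})\bigl(g_i(t)^{-1}f\,g_i(0)\bigr)$. It equals
$1$ at $t=0$ and satisfies
\[
 \partial_tv=-\Ad\bigl((z-z_i)^{x_i}g_i(t)^{-1}\bigr)(\psi_t-c_i(t))\cdot v .
\]
By (\ref{eq_psi}) the coefficient of this equation is holomorphic at $z_i$. So $v$
and $v^{-1}$ are holomorphic there. In a representation $V$, the pole order of $g$ at
$z_i$ is therefore at most
\[
 N_i=\max\{(\mu-\mu',x_i)\mid \mu,\mu'\text{ weights of }V\},
\]
independently of $t$.

Write $g=\sum_nI_n(z)t^n$. Each $I_n$ is rational, with at most $\sum N_i$ poles
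counted with multiplicity. On the other hand, $I_n$ is the $n$-fold iterated integral
of $\varphi$ from $\infty$, so it vanishes there to order at least $n$. Hence $I_n=0$
for $n>\sum N_i$.
\end{proof}

\begin{remark}
This section applies unchanged to any semisimple group, with the $x_i$ taken to be
coweights. Solutions which are polynomial in a spectral parameter are familiar from
the theory of harmonic spheres \cite{U}.
\end{remark}

\section{Construction of invariants}\label{sec_inv}

We first exhibit two kinds of forms which cannot satisfy Theorem~\ref{th_flow}. Call
a holomorphic $\g$-valued $1$-form $\varphi$ on a disc \emph{polynomial} if
$dg=t\varphi g$ has a solution such that $\Ad(g)$ and its inverse are polynomials in
$t$, with coefficients holomorphic in $z$.

The first kind is built on Kostant's cyclic element \cite{Ko}. Suppose that $\delta$
is a root and that each nonzero $\delta^a$ is the lowest weight of $\C^{n_a}$. The
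$\h$-module generated by $e_\delta$ is then $\bigotimes_a\C^{n_a}$, where $a$ runs
over the factors with $\delta^a\ne0$.

\begin{lemma}\label{lem_cyclic}
Let $\varphi=\bigotimes_au_a(z)\,dz$, where the values of each $u_a$ span
$\C^{n_a}$. Then $\varphi$ is not polynomial.
\end{lemma}

\begin{proof}
Shrink the disc so that no Wronskian vanishes. The frames
$(u_a,u_a',\dots,u_a^{(n_a-1)})$, rescaled to have determinant one, define a
holomorphic map $A(z)$ to $\prod SL_{n_a}$. We order the standard bases starting from
the lowest weight vector. Let $\beta_1,\dots,\beta_l$ be the simple roots of these
factors, and put $\beta_0=\delta$. Then
\[
 \Ad(A^{-1})\varphi=c_0e_{\beta_0}\,dz,\qquad
 -A^{-1}A'=\sum_{j=1}^lc_je_{\beta_j}+b ,
\]
where the functions $c_j$ vanish nowhere and $b$ lies in the negative Borel
subalgebra of $\h$.

Choose a rational coweight $\gamma$ with $(\beta_j,\gamma)=1$ for $j\ge1$. Then
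$(\delta,\gamma)=-q$ with $q>0$. Suppose that $g$ is a polynomial solution, and put
$Z=s^\gamma A^{-1}g(z,s^{q+1})$ in the adjoint representation. Both $Z$ and $Z^{-1}$
are finite sums of rational powers of $s$, and
\[
 Z'Z^{-1}=sC+(\text{terms of degree}\le0),\qquad C=\sum_{j=0}^lc_je_{\beta_j}.
\]
By induction, $Z^{(n)}Z^{-1}=s^nC^n+(\text{terms of lower degree})$. The degree in
$s$ of the left side is bounded independently of $n$. Hence $C(z)$ is nilpotent.

The roots $\beta_0,\dots,\beta_l$ have pairwise nonpositive inner products, so their
differences are not roots. They satisfy a unique linear relation $\sum n_j\beta_j=0$
up to scale, and its coefficients can be taken positive. Up to a scalar and
conjugation by the torus, $C(z)$ is therefore $\sum\sqrt{n_j}\,e_{\beta_j}$. This
element commutes with its Hermitian adjoint, so it is semisimple and nonzero. We have
reached a contradiction.
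\end{proof}

\begin{lemma}\label{lem_orth}
Let $so(V\oplus\widetilde V)\subset\g$, where $V$ and $\widetilde V$ are mutually
orthogonal quadratic spaces. Let $\varphi=w(z)\wedge\widetilde w(z)\,dz$, with
$w(z)\in V$ and $\widetilde w(z)\in\widetilde V$. If neither $(w(z),w(z'))$ nor
$(\widetilde w(z),\widetilde w(z'))$ vanishes identically, then $\varphi$ is not
polynomial.
\end{lemma}

\begin{proof}
Choose a general point $z_0$. Each of the two kernels is then a power of $z-z'$ times
a function which is nonzero at $(z_0,z_0)$. Let $g_0$ be the solution in
$SO(V\oplus\widetilde V)$ with $g_0(z_0,t)=1$.

If $\varphi$ is polynomial, then $\Ad(g_0)$ is a polynomial in $t$. So is
$g_0\otimes g_0$, since this representation factors through the adjoint group. As
$g_0$ is entire in $t$, it is itself a polynomial in $t$.

Take $v\in V$ with $(w(z_0),v)\ne0$. Up to sign, the coefficient of $t^{2n}$ in $g_0v$
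is the iterated integral from $z_0$ to $z$ of
\[
 w(s_{2n})\,(\widetilde w(s_{2n}),\widetilde w(s_{2n-1}))\,
 (w(s_{2n-1}),w(s_{2n-2}))\cdots
 (\widetilde w(s_2),\widetilde w(s_1))\,(w(s_1),v).
\]
Its leading coefficient at $z_0$ is a nonzero multiple of $w(z_0)$, times the integral
of a product of powers of the $s_{j+1}-s_j$ over the simplex
$0<s_1<\dots<s_{2n}<1$. This is nonzero for every $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Identify the factors of $\h$ with $sl_{n_a}$ so that $\delta^a$ is zero, a weight of
$\C^{n_a}$, or a weight of $\Lambda^2\C^4$. Put $d_a=0,1,2$ in these three cases. By
adding scalars, lift $x_1^a,\dots,x_k^a$ to integral vectors whose entries have total
sum $d_a$.

Choose $\xi$ to be the image of a general point of $(\prod_aSL_{n_a})^k$. Then
$E(\xi)$ reduces to the subgroup with Lie algebra $\h$. The induced $PGL_{n_a}$-bundle
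is trivial if all the $x_i^a$ vanish. Otherwise, by (H) and (R), it is the
projectivization of the bundle in Corollary~\ref{cor_A}. A cocharacter is determined
by its projections to the factors, so $E(\xi)$ has type $\delta$. If $\delta=0$, we
conclude by Proposition~\ref{prop_theta}.

Now let $\delta$ be a root, and assume that the generic bundle over $G^k$ is
nontrivial. Its type is a nonzero dominant element of $Q$, bounded above by the
highest root. It must then be the highest root. Hence our special point $\xi$ lies in
$X^\circ$.

The root $\delta$ determines a line subbundle of $\ad E(\xi)$ of degree
$(\delta,\delta)=2$. It therefore gives a nonzero
$\varphi\in H^0(\ad E(\xi)\otimes K)$. Up to a rational $1$-form, $\varphi$ is the
tensor product of the functions $u_a$ and $w_a$ of Corollary~\ref{cor_A}, over the
factors with $d_a\ne0$. By Theorem~\ref{th_flow}, $\varphi$ is polynomial.

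If no $d_a$ equals $2$, this contradicts Lemma~\ref{lem_cyclic}. Suppose that some
$d_a=2$. That factor contributes $1$ to $(\delta,\delta)=2$, while a factor with
$d_b=1$ contributes $1-1/n_b$. So the rest of $\delta$ is a weight of $\Lambda^2\C^4$
or of $\C^2\otimes\C^2$. These are the vector representations of $so_6$ and $so_4$.
Thus $e_\delta$ and the factors involved generate $so_{12}$ or $so_{10}$, and
$\varphi$ has the form considered in Lemma~\ref{lem_orth}. Both kernels are nonzero,
by parts 2) and 3) of Corollary~\ref{cor_A}. This is again a contradiction.

So the generic bundle is trivial, and Proposition~\ref{prop_theta} gives
(\ref{eq_inv}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_E}]
The roots of $\g$ in a nonzero coset of $Q_\h$, if there are any, form a single
minuscule orbit of the Weyl group of $\h$. When all $n_a\le4$, the corresponding
$\delta$ is elementary. The roots outside $\h$ are distributed among the cosets as
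follows.
\[
\begin{array}{c|c|l}
 \h\subset\g & \text{nonzero cosets} & \text{roots outside }\h\\ \hline
 3A_2\subset E_6 & 2 & 2\cdot27\\
 7A_1\subset E_7 & 7 & 7\cdot16\\
 2A_3+A_1\subset E_7 & 3 & 2\cdot32+36\\
 4A_2\subset E_8 & 8 & 8\cdot27\\
 2A_3+2A_1\subset E_8 & 7 & 4\cdot32+2\cdot24+36\\
 8A_1\subset E_8 & 15 & 14\cdot16
\end{array}
\]
So Theorem~\ref{th_main} covers every coset except one for $8A_1$.

In that case $Q/Q_\h\subset(\Z/2)^8$ is the extended Hamming code, and the missing
word is $(1,\dots,1)$. It is the sum of two complementary words of weight four. These
define an intermediate subalgebra $\h\subset so_8\oplus so_8\subset\g$. The projection
of $(x_i)$ to each $so_8$ is admissible for $4A_1$, and its $\delta$ is a root. By
Theorem~\ref{th_main}, each of the two adjoint groups of type $D_4$ has a tuple with
trivial bundle. Together these tuples give a $\xi$ for which $E(\xi)$ has type zero.
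Proposition~\ref{prop_theta} now applies.

Finally, $A_5+A_2+A_1$ is obtained by deleting the branch node from the extended
diagram of $E_8$. The deleted root generates $Q/Q_\h=\Z/6$, and it is joined to an end
of each arm. Hence the classes $\pm1$ have elementary $\delta$.
\end{proof}

\end{document}
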